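# ON ANGLES WHOSE TRIGONOMETRIC FUNCTIONS ARE ALGEBRAIC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conway, Radin and Sadun found a basis for the rational span of the angles whose squared trigonometric functions are rational, and asked for an analogous basis when these functions are algebraic. We prove the splitting theorem that this requires and construct such a basis. If $\sin^2\theta$ has degree $n$, the expansion of $\theta$ has at most $n^2$ terms for each prime involved, and its denominators divide explicit numbers depending only on $n$. No basis improves these bounds by more than a constant factor. We apply the theory to the two snub Archimedean solids.

## 0. Introduction

Two adjacent triangles of a snub cube meet at an angle of about $153^\circ14'$, whose cosine is $(1-2t)/3$, where $t^3=t^2+t+1$. Call a real number $\theta$ an "algebraic angle of degree $n$" if $\sin^2\theta$ is algebraic of degree $n$. Such angles satisfy many additive relations. In degree 2, for instance,

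$$\tan^{-1}\sqrt{3+\sqrt2}+\tan^{-1}\sqrt{3-\sqrt2}+\tan^{-1}\Big(\tfrac13\sqrt{19+7\sqrt7}\Big)=\pi. \tag{1}$$

Let $\mathcal A$ be the rational vector space of all algebraic angles, and $\mathcal A_n$ the subspace spanned by those of degree at most $n$.

The angles of degree 1 are the "pure geodetic angles" of Conway, Radin and Sadun [CRS]. Extending work of Størmer [Stø], they attached an angle $\langle p\rangle_d$ to each prime $p$ that splits in $\mathbb Q(\sqrt{-d})$. Their main theorem says that these angles and $\pi$ form a basis of $\mathcal A_1$, in which every angle of degree 1 has integer coordinates, apart from that of $\pi$. In their last section they ask for a similar basis of $\mathcal A$, and identify the obstacle as the lack of a splitting theorem. In degree 1 every relation breaks up into relations within single fields $\mathbb Q(i\tan\theta)$. This fails in degree 2. The third angle of (1) does not share its field with the other two, and it is not a rational multiple of $\pi$, since its $4\cos^2=4(4-\sqrt7)/7$ is not an algebraic integer.

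We replace the square-free number $d$ by a "type" $d$, made of a Galois character and a number field $K$. Half the degree of $K$ is the "level" of the type. For each type $d$ and each prime $p$, including $p=\infty$, we define finitely many angles $\langle p\rangle_{d,j}$. They are arguments of ideals when $p$ is finite and of units when $p=\infty$. Formulas (8) and (9) define them, and Theorem 7 counts them. Those of level 1 are the angles of [CRS], shifted by rational multiples of $\pi$.

Let $N_n$ be the least common multiple of the prime powers $q$ with $\varphi(q)\le 2n$, so that

$$N_1=12,\qquad N_2=120,\qquad N_3=2520,\qquad N_4=5040.$$

**Theorem 1.** Every algebraic angle $\theta$ of degree $n$ has a unique expression

$$\theta=\frac{m_0}{N_n}\,\pi+\frac1n\sum m_{d,p,j}\,\langle p\rangle_{d,j} \tag{2}$$

as a finite sum with integers $m_0$ and $m_{d,p,j}$, and only types of level at most $n$ occur. The angles $\langle p\rangle_{d,j}$ and $\pi$ form a basis of $\mathcal A$. For every $n$, those of level at most $n$, together with $\pi$, form a basis of $\mathcal A_n$.

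The case $n=1$ contains the main theorem of [CRS]. Even there something is gained: the coefficient of $\pi$ has denominator dividing 12, where in [CRS] it is controlled by a class number.

The coefficients are found by factoring. Define the "primes of $\theta$" to be the rational primes at which $4\sin^2\theta$ is not integral.

**Theorem 2.** At most $n$ types occur in (2). Every finite $p$ that occurs is a prime of $\theta$ and contributes at most $n^2$ terms, while $p=\infty$ contributes at most $n^2/4$. If $f\in\mathbb Z[x]$ is the minimal polynomial of $\tan^2\theta$, every prime of $\theta$ divides $f(-1)$.

For $\tan\theta=\frac ba\sqrt d$ we may take $f=a^2x-db^2$, and we recover the number $a^2+db^2$ that is factored in [CRS]. The bounds above are close to the best possible.

**Theorem 3.** Expand angles in any basis of $\mathcal A$ that contains $\pi$.

(a) Any common denominator for the coefficients of $\pi$ in the angles of degree at most $n$ is a multiple of $N_n$.

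(b) There is a constant $C$, depending on the basis, such that for every $n$ some angle of degree $n$ has a coefficient, other than that of $\pi$, with denominator at least $n/C$.

(c) If $n\ge2$ is a power of 2 and $s\ge1$, some angle of degree $n$ with at most $s$ primes needs at least $sn^2/3$ terms.

It is already known how to compute the relations among a given finite set of algebraic angles. They are multiplicative relations among algebraic numbers, for which there are bounds [PL, Mas] and efficient algorithms [Ge, Com]. Striking the dependent terms out of a list of all algebraic angles therefore gives a computable basis, but with no description of its members or of the expansions in it.

The closest structural results we know are those of May and of Fili and Miner. May [May] proved that the numbers of bounded degree generate a multiplicative group that is free modulo torsion. Fili and Miner [FM], following Allcock and Vaaler [AV], decomposed the algebraic numbers modulo torsion by Galois field and by degree, and noted that there is no canonical decomposition over all number fields. Section 1 uses their space and their averaging operators. Assigning arguments to ideals, as we do in Section 3, is the method of [CRS].

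In Section 5 we treat the Dehn invariants of the snub cube and snub dodecahedron, the two Archimedean solids omitted in [CRS].

## 1. Types and the Splitting Theorem

All number fields lie in $\mathbb C$. Let $\mathcal G=\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ and let $c\in\mathcal G$ be complex conjugation. Let $V$ be $\overline{\mathbb Q}^\times$ modulo roots of unity, written additively, and let $[z]$ be the class of $z$. This is a rational vector space on which $\mathcal G$ acts. Put $V^-=\{v:cv=-v\}$. Since $[z]\in V^-$ exactly when $|z|=1$, the map $\theta\mapsto[e^{i\theta}]$ identifies $\mathcal A/\mathbb Q\pi$ with $V^-$. We call $[e^{i\theta}]$ the class of $\theta$.

For a number field $K$, let $V_K$ be the subspace fixed by $\mathrm{Gal}(\overline{\mathbb Q}/K)$. Taking norms shows that it consists of the rational multiples of the $[z]$ with $z\in K^\times$. If $L$ is Galois over $\mathbb Q$, averaging a vector over its $\mathrm{Gal}(\overline{\mathbb Q}/L)$-orbit gives a projection $T_L:V\to V_L$ that commutes with $\mathcal G$.

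An "angle field" is a non-real number field stable under $c$, and its level is half its degree. If $\theta$ has degree $n$ and is not a multiple of $\pi/2$, then

$$K_\theta=\mathbb Q(e^{2i\theta})=\mathbb Q(i\tan\theta)$$

is a quadratic extension of $\mathbb Q(\sin^2\theta)$, and is an angle field of level $n$.

We first split by characters. Let $\chi$ be a set consisting of an irreducible complex character $\psi$ of a finite quotient of $\mathcal G$ and all its algebraic conjugates. Let $L$ be the field fixed by the kernel of $\psi$, and put $G=\mathrm{Gal}(L/\mathbb Q)$ and $R=\mathbb Q[G]$. The element

$$E_\chi=\sum_{\psi\in\chi}\frac{\psi(1)}{|G|}\sum_{g\in G}\psi(g^{-1})\,g$$

is a central idempotent of $R$, and $E_\chi R$ is a simple algebra. Every vector of $V$ has a finite orbit. By Maschke's theorem, $V$ is therefore the direct sum of its isotypic parts $V_\chi=E_\chi V_L$, and the projection on $V_\chi$ is $E_\chi T_L$. If $L$ is real then $V_\chi\cap V^-=0$, so suppose it is not.

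Next we split by fields. List the angle subfields of $L$ as $K_1,\dots,K_r=L$, in order of nondecreasing degree, keeping isomorphic fields together. For such a field $K$, with $H=\mathrm{Gal}(L/K)$, put

$$E_K=\frac{1-c}{2}\cdot\frac1{|H|}\sum_{g\in H}g .$$

The two factors commute, because $c$ normalizes $H$. The right ideals $J_k=E_{K_k}E_\chi R$ all lie in $J_r=ER$, where $E=\frac{1-c}2E_\chi$.

Give $R$ the inner product for which $G$ is orthonormal. Let $J_k'$ be the orthogonal complement in $J_k$ of $J_k\cap(J_1+\dots+J_{k-1})$. This is again a right ideal, since right multiplication by a group element is an isometry. By induction,

$$J_1+\dots+J_k=J_1'\oplus\dots\oplus J_k'. \tag{3}$$

In particular there is a unique expression $E=\varepsilon_1+\dots+\varepsilon_r$ with $\varepsilon_k\in J'_k$. For $x\in J'_k$ we have $x=Ex=\sum_j\varepsilon_jx$ with $\varepsilon_jx\in J_j'$. So $\varepsilon_kx=x$, and $\varepsilon_jx=0$ for $j\ne k$. Hence the $\varepsilon_k$ are orthogonal idempotents, $J_k'=\varepsilon_kR$, and, using (3),

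$$\varepsilon_jE=\varepsilon_j,\qquad \varepsilon_jE_{K_k}=0\quad(j>k). \tag{4}$$

A **type** is a pair $d=(\chi,K_k)$ for which $\varepsilon_k\neq0$. Its level is that of $K_k$. We write $\varepsilon_d=\varepsilon_k$ and $V_d=\varepsilon_dV_L$, and say that an angle has type $d$ if its class lies in $V_d$.

If $K$ is imaginary quadratic, then $E_K$ is the central idempotent of its quadratic character. So the types of level 1 correspond to the imaginary quadratic fields, with $L=K$ and $\varepsilon_d=\frac{1-c}2$.

**Theorem 4 (The Splitting Theorem).** We have $V^-=\bigoplus_dV_d$, and $V_d\subset V_K$ for $d=(\chi,K)$. Thus if a sum of angles of various types is a rational multiple of $\pi$, so is the subsum of each type.

Let $v$ be the class of an angle $\theta$ of degree $n$, and $v_d$ its components. Then $v_d=0$ when $d$ has level greater than $n$, and for every $d$

$$n\,v_d=\varepsilon_d[\nu]\quad\text{for some }\nu\in L^\times. \tag{5}$$

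*Proof.* The space $V_\chi\cap V^-=EV_L$ is the direct sum of the $\varepsilon_kV_L$, and $\varepsilon_kV_L\subset E_{K_k}V_L\subset V_{K_k}$. This proves the first part, and shows that $v_d=\varepsilon_dT_Lv$.

For the second part we may assume $v\ne0$. Put $z=1+i\tan\theta$, so that $v=\frac{1-c}2[z]$. Let $K_0=K_\theta\cap L$, and let $y$ be the norm of $z$ from $K_\theta$ to $K_0$. Since $L$ is Galois, $z$ has the same conjugates over $L$ as over $K_0$. Therefore

$$T_Lv=\frac1{[K_\theta:K_0]}\cdot\frac{1-c}2[y].$$

If $K_0$ is real this vanishes, and we take $\nu=1$. Otherwise $K_0$ is one of the fields $K_k$, of level $n_0\le n$, and

$$T_Lv=\frac{n_0}{n}\cdot\frac{1-c}2[y]=\frac{n_0}{n}E_{K_k}[y].$$

By (4), $\varepsilon_jT_Lv=0$ for $j>k$, which covers every type of level greater than $n$. Also by (4), equation (5) holds with $\nu=y^{n_0}$. ∎

## 2. The rational part of an angle

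Passing to $V$ loses the rational multiples of $\pi$. We now keep track of them by extracting a root of unity from $e^{2i\theta}$, one prime at a time, by means of Teichmüller representatives.

Let $\ell$ be a prime. If $\ell$ is odd, let $q$ be the least prime that is a primitive root modulo $\ell^2$. If $\ell=2$, let $q=5$. Then for $f\ge1$,

$$\operatorname{ord}_\ell(q^f-1)=\begin{cases}0&\ell\text{ odd},\ \ell-1\nmid f,\\ 1+\operatorname{ord}_\ell f&\ell\text{ odd},\ \ell-1\mid f,\\ 2+\operatorname{ord}_2f&\ell=2.\end{cases} \tag{6}$$

Fix an embedding of $\overline{\mathbb Q}$ in $\overline{\mathbb Q}_q$, and let $w$ be the valuation with $w(q)=1$. For $z\in\overline{\mathbb Q}^\times$ the number $zq^{-w(z)}$, formed with the positive real power of $q$, has a residue in $\overline{\mathbb F}_q^\times$. The $\ell$-primary part of this residue lifts to a unique root of unity $\mu_\ell(z)\in\overline{\mathbb Q}$ of $\ell$-power order. The map $\mu_\ell$ is multiplicative, and it sends any root of unity to its $\ell$-primary part.

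**Lemma.** If $\theta$ has degree at most $n$ and $\mu_\ell(e^{2i\theta})$ has order $\ell^k$, then $\varphi(\ell^k)\le2n$.

*Proof.* We may assume $k\ge1$. Put $z=e^{2i\theta}$. Let $\mathbb Q_q(z)$ have ramification index $a$ and residue degree $f$, so that $af\le2n$. The $a$-th power of $zq^{-w(z)}$ is a unit of $\mathbb Q_q(z)$. Hence $\ell^k$ divides $a(q^f-1)$.

Suppose $\ell$ is odd, and apply (6). If $\ell-1\nmid f$, then $\ell^k$ divides $a$. Otherwise both $\ell^{k-1}$ and $\ell-1$ divide $af$. In either case $\varphi(\ell^k)\le af\le2n$.

Suppose $\ell=2$. Then $2^k$ divides $4af$, which is enough if $af\le n$. So let $af>n$. The minimal polynomials over $\mathbb Q_5$ of $z$ and of $z^{-1}=\bar z$ both have degree $af$. Both divide the minimal polynomial of $z$ over $\mathbb Q$, which has degree at most $2n$, so they coincide. Thus $z$ is conjugate to $z^{-1}$ over $\mathbb Q_5$. It follows that $w(z)=0$, and that the residue $x$ of $z$ satisfies $x^{-1}=x^{5^j}$ for some $j\ge0$. As $5^j+1\equiv2\pmod4$, we get $k=1$. ∎

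In particular $\mu_\ell(e^{2i\theta})=1$ for $\ell>2n+1$. We may therefore define the "rational part" $\rho(\theta)\in[0,\pi)$ by

$$e^{2i\rho(\theta)}=\prod_\ell\mu_\ell(e^{2i\theta}),$$

and we put $\theta^\flat=\theta-\rho(\theta)$.

**Theorem 5.** Modulo $\pi$, the map $\rho$ is additive on $\mathcal A$ and is the identity on $\mathbb Q\pi$. If $\theta$ has degree at most $n$, then $\rho(\theta)$ is an integer multiple of $\pi/N_n$. A rational multiple of $\pi$ is an integral combination of angles of degree at most $n$ if and only if it is an integer multiple of $\pi/N_n$.

*Proof.* The first two statements follow from the construction and the Lemma, and they give "only if". Conversely, let $q$ be a prime power with $\varphi(q)\le 2n$. The angle $\pi/q$ has degree $\max(1,\varphi(q)/2)\le n$, and these angles generate $(\pi/N_n)\mathbb Z$. ∎

Note that $\rho(\theta^\flat)=0$ for every $\theta$.

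## 3. Størmer theory for an arbitrary type

Fix a type $d=(\chi,K)$, with $L$ and $G$ as before, and let $h$ be the class number of $L$. Write $\varepsilon=\varepsilon_d=\frac1M\sum a_gg$, with integers $a_g$ and least common denominator $M$. For $\gamma\in L^\times$ put

$$\gamma^{(d)}=\prod_{g\in G}g(\gamma)^{a_g}. \tag{7}$$

Since $\varepsilon\in E_KR$, we have $g\varepsilon=\varepsilon$ for $g\in\mathrm{Gal}(L/K)$, and $c\varepsilon=-\varepsilon$. So $\gamma^{(d)}$ lies in $K$ and has absolute value 1. Its argument has class $M\varepsilon[\gamma]$, and has degree at most the level of $d$.

Write fractional ideals of $L$ additively. Those supported above a rational prime $p$ form the group $\mathbb Z[X_p]$, where $X_p$ is the set of primes of $L$ dividing $p$. Factorization gives a $G$-linear map $\operatorname{div}:V_L\to\bigoplus_p\mathbb Q[X_p]$.

For each finite $p$, take ideals $\mathfrak a_{p,j}\in\mathbb Z[X_p]$ such that the $\varepsilon\mathfrak a_{p,j}$ form a $\mathbb Z$-basis of the lattice $\varepsilon\mathbb Z[X_p]$. Let $s_{p,j}$ be the order of $\mathfrak a_{p,j}$ in the class group, and let $\gamma_{p,j}$ generate the corresponding principal power. Define

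$$\langle p\rangle_{d,j}=\Big(\frac1{Ms_{p,j}}\arg\gamma_{p,j}^{(d)}\Big)^\flat. \tag{8}$$

Take units $u_j$ of $L$ such that the $\varepsilon[u_j]$ form a $\mathbb Z$-basis of the finitely generated torsion-free group $\varepsilon[\mathcal O_L^\times]$. Define

$$\langle \infty\rangle_{d,j}=\Big(\frac1{M^2h}\arg u_j^{(d)}\Big)^\flat. \tag{9}$$

The classes of these angles are $\frac1{s_{p,j}}\varepsilon[\gamma_{p,j}]$ and $\frac1{Mh}\varepsilon[u_j]$. The theorems hold for any choice of orderings, lattice bases and generators, provided it is made once and for all.

At level 1 the units contribute nothing, and $\varepsilon\mathbb Z[X_p]$ is nonzero just when $p$ splits. We may then take $\mathfrak a$ to be a prime factor of $p$ and $\gamma$ the generator used in [CRS]. The angle inside the brackets of (8) becomes $\frac1{2s}\arg(\gamma/\bar\gamma)=\frac1s\arg\gamma$, which is their $\langle p\rangle_d$.

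**Theorem 6.** For fixed $d$, the classes of the angles (8) and (9) form a basis of $V_d$. Every $\varepsilon[\nu]$ with $\nu\in L^\times$ has integer coordinates in this basis.

*Proof.* Apply $\operatorname{div}$ to a relation among these classes. The unit terms disappear, and the others become the independent vectors $\varepsilon\mathfrak a_{p,j}$. So the relation involves only the $\varepsilon[u_j]$, which are also independent.

Given $\nu$, factor it and write $\varepsilon\operatorname{div}[\nu]=\sum m_{p,j}\,\varepsilon\mathfrak a_{p,j}$ with integers $m_{p,j}$. The number

$$\xi=\nu^h\prod\gamma_{p,j}^{-m_{p,j}h/s_{p,j}}\in L^\times$$

satisfies $\varepsilon\operatorname{div}[\xi]=0$, so $u=\xi^{(d)}$ is a unit. Since $\varepsilon^2=\varepsilon$, we have $\varepsilon[u]=M\varepsilon[\xi]$. Therefore

$$\varepsilon[\nu]=\sum m_{p,j}\frac{\varepsilon[\gamma_{p,j}]}{s_{p,j}}+\frac{\varepsilon[u]}{Mh}, \tag{10}$$

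and $\varepsilon[u]$ is an integral combination of the $\varepsilon[u_j]$. Finally, the vectors $\varepsilon[\nu]$ span $V_d$. ∎

*Proof of Theorem 1.* By Theorems 4 and 6, the classes of all the $\langle p\rangle_{d,j}$ form a basis of $V^-$. So these angles and $\pi$ form a basis of $\mathcal A$, which gives uniqueness.

Let $\theta$ have degree $n$. By (5) and Theorem 6,

$$n\theta=t\pi+\sum m_{d,p,j}\langle p\rangle_{d,j},$$

where $t$ is rational, the $m_{d,p,j}$ are integers, and only levels at most $n$ occur. Apply $\rho$, which vanishes on each $\langle p\rangle_{d,j}$. This gives $t\pi\equiv n\rho(\theta)\pmod\pi$, so

$$\frac{t\pi}n\in\rho(\theta)+\frac\pi n\mathbb Z\subset\frac\pi{N_n}\mathbb Z,$$

by Theorem 5 and because $n$ divides $N_n$. This proves (2).

By the remark after (7), the basis angles of level at most $n$ lie in $\mathcal A_n$. By (2), they and $\pi$ span it. ∎

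We next count the basis angles. The formula is the classical one for the multiplicity of a character in a group of $S$-units (see [Tat, Ch. I]). Let $D_p\subset G$ be a decomposition group at $p$, with $D_\infty=\{1,c\}$, and extend characters linearly to $R$.

**Theorem 7.** For a type $d=(\chi,K)$ and a prime $p\le\infty$, the number of angles $\langle p\rangle_{d,j}$ is

$$\sum_{\psi\in\chi}\psi(\varepsilon_d)\cdot\frac1{|D_p|}\sum_{g\in D_p}\psi(g). \tag{11}$$

It is positive exactly when $D_p$ fixes a nonzero vector in the representation $\psi$. For unramified $p$, this means that Frobenius has 1 as an eigenvalue.

*Proof.* For finite $p$ we want the rank of $\varepsilon_d$ on $\mathbb C[X_p]=\mathbb C[G/D_p]$. By Dirichlet's unit theorem, $\mathbb C\otimes\mathcal O_L^\times$ differs from $\mathbb C[G/D_\infty]$ by a trivial representation, which $\varepsilon_d$ kills. So the same description holds at $\infty$.

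In (11) the first factor is the rank of $\varepsilon_d$ in $\psi$, and the second is the multiplicity of $\psi$ in $\mathbb C[G/D_p]$. The first factor is positive, since the simple algebra $E_\chi R$ acts faithfully in $\psi$. The second is the dimension of the fixed space of $D_p$, and is the same for all $\psi\in\chi$. ∎

*Proof of Theorem 2.* The orbit of the class $v$ of $\theta$ has at most $2n$ elements and is closed under negation. It therefore spans a module of dimension at most $n$. If $v$ has a nonzero component in $V_\chi$, every $\psi\in\chi$ occurs in the complexification of this module. So the set $\Psi$ of all such $\psi$ satisfies $\sum_{\Psi}\psi(1)\le n$.

For a fixed $\chi$, the positive integers $\psi(\varepsilon_d)$ add up to $\psi(E)$, the dimension of the $(-1)$-eigenspace of $c$. So at most $\psi(1)$ types belong to $\chi$, and at most $n$ types occur. By (11), each $p$ contributes at most $\sum_\Psi\psi(1)^2\le n^2$ terms. At $\infty$ the bound is $\sum_\Psi\psi(E)\big(\psi(1)-\psi(E)\big)\le n^2/4$.

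Put $z=e^{2i\theta}$, so that $z+z^{-1}=2-4\sin^2\theta$. Then $z$ is a unit at all places above $p$ exactly when $p$ is not a prime of $\theta$. In that case the same is true of the conjugates of $z$. So no $\operatorname{div}v_d$ has a part above $p$, and $p$ does not occur in (2).

Lastly, $z$ is a root of the integer polynomial $(x+1)^{2n}f\big(-(x-1)^2/(x+1)^2\big)$, whose first and last coefficients both equal $f(-1)$. So $z$ is a unit away from the divisors of $f(-1)$. ∎

All of this is effective. Only the finitely many types with $L$ inside the Galois closure of $K_\theta$ can occur, and their coefficients are read off from (5) and (10) by the usual algorithms for ideals and units. The embeddings of Section 2 can be chosen step by step along a fixed tower of number fields. The remaining coefficient $m_0$ is an integer, so a numerical evaluation finds it.

In two important cases the linear algebra of Section 1 can be done by hand. For a prime $\mathfrak p$ of $K$ with $\mathfrak p^s=(\gamma)$, write $\arg\mathfrak p=\frac1s\arg\gamma$.

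**Generic fields.** Let $K=\mathbb Q(i\tan\theta)$ have level $n\ge3$. Suppose the Galois group consists of all signed permutations of the conjugates $\pm x_1,\dots,\pm x_n$ of $i\tan\theta$. The corresponding representation $\psi$ on $W=\mathbb Q^n$ is faithful and absolutely irreducible. It is induced from the quadratic character of $K$ over $K\cap\mathbb R$, so $E_KE_\chi=E_K$ for $\chi=\{\psi\}$.

Identify $E_\chi R$ with $\operatorname{End}W$. Then $J_k$ consists of the maps into $E_{K_k}W$. A vector with $b$ nonzero coordinates has at least $2^b\binom nb$ conjugates, which exceeds $2n$ when $b\ge2$. So the nonzero spaces $E_{K_k}W$ of level at most $n$ are distinct coordinate axes, and for these fields $J_k'=J_k$.

Hence $d=(\chi,K)$ is a type and $V_d=V_K\cap V^-$. If only a rational basis is wanted, we may take for this type one angle $\arg\mathfrak p$ for each pair of primes $\mathfrak p\ne\bar{\mathfrak p}$ of $K$, together with the arguments of a fundamental system for the units of $K$ of absolute value 1.

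**Level 2.** A biquadratic field gives no type, since its group has no faithful irreducible character. A cyclic quartic angle field gives one, with $\varepsilon_d=\frac{1-c}2$.

Otherwise $G$ is the symmetry group of a square, and the four non-Galois quartic subfields of $L$ correspond to its four axes. If $c$ is a reflection, just one of them is an angle field, and it gives a type. If $c=-1$, all four are angle fields. The first conjugate pair has perpendicular axes and gives two types, and the second pair gives none.

In every case $\varepsilon_d=E_K$. So, modulo $\mathbb Q\pi$, the angles (8) may be taken to be $\arg\mathfrak p$ or $\frac12\arg\mathfrak p$, one for each pair $\mathfrak p\neq\bar{\mathfrak p}$ in $K$. There is one angle (9) if $K$ has a real embedding, and none otherwise.

For example, $z=1+i\sqrt{3+\sqrt2}$ has norm 14, and its prime factor above 2 is self-conjugate because $z+\bar z=2$. So modulo $\mathbb Q\pi$ the first angle of (1) is the argument of a prime above 7, and so is the second, in the conjugate field. The third angle comes from the other pair of quartic fields, and (1) splits it into two types.

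## 4. Limits on every basis

We now prove Theorem 3. Part (a) follows by considering the angles $\pi/q$ of Theorem 5.

For (b), let $\theta=\frac1n\tan^{-1}2$. Then $e^{2i\theta}$ is an $n$-th root of $(1+2i)/(1-2i)$, so by Eisenstein's criterion it generates an extension of $\mathbb Q(i)$ of degree $n$. Thus $\theta$ has degree $n$. Now $\tan^{-1}2$ has a nonzero coefficient $a/b$ on some basis element other than $\pi$. The corresponding coefficient of $\theta$ has denominator at least $n/|a|$.

For (c), let $n=2^k$, and let $W$ be the space of functions $\mathbb F_2^k\to\mathbb Q$. Let $P$ be the group of maps

$$w(x)\mapsto(-1)^{a(x)}w(x+b),\qquad a\text{ affine},\ b\in\mathbb F_2^k .$$

Its action is absolutely irreducible, since the sign changes have distinct characters on the coordinate axes and the translations permute these axes transitively. For a polynomial function $Q:\mathbb F_2^k\to\mathbb F_2$ of degree at most 2, put $w_Q=(-1)^Q$. The orbit of $w_Q$ consists of the $2n$ vectors $w_{Q+a}$ with $a$ affine. This configuration is familiar from Kerdock codes [CCKS].

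We claim that a nonzero linear functional on $W$ is nonzero on at least a third of the $w_Q$. The proof is by the fourth moment method [Ber]. Given at most four distinct points, there is a product of two affine functions equal to 1 at any chosen one of them and 0 at the others. So for uniformly random $Q$, any four of the signs $(-1)^{Q(x)}$ are independent and uniform. For $Z=\sum t_x(-1)^{Q(x)}$ this gives $\mathbf E Z^2=\sum t_x^2$ and $\mathbf EZ^4\le3(\sum t_x^2)^2$. By Cauchy–Schwarz,

$$\Pr(Z\ne0)\ge\frac{(\mathbf EZ^2)^2}{\mathbf EZ^4}\ge\frac13 .$$

Next we make $\mathcal G$ act on $W$ with image $P$. For $j=1,\dots,k$ in turn, choose a prime $q_j$ not dividing any of the earlier numbers $q_1,b_1,\dots,q_{j-1},b_{j-1}$. Then choose an integer $a_j>\sqrt{q_j}$ such that some further new prime divides $b_j=a_j^2-q_j$ exactly once. Let $L$ be generated by $i$ and the real numbers $\sqrt{a_j\pm\sqrt{q_j}}$.

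The Galois group $G$ of $L$ embeds in $\Delta^k\times\{\pm1\}$, where $\Delta$ is the group of signed permutations of two letters. The image of $G$ in the Frattini quotient of this 2-group is given by its action on $i$, the $\sqrt{q_j}$ and the $\sqrt{b_j}$. The numbers $-1,q_j,b_j$ are independent modulo squares, so $G$ maps onto that quotient and is the whole group. It acts on $W=(\mathbb Q^2)^{\otimes k}$, with the last factor acting by scalars. The image is $P$, and $c$ acts as $-1$.

Take $s$ rational primes that split completely in $L$. For each, take a generator of a power of one prime ideal above it. Their divisors show that these $s$ numbers generate a copy of $\mathbb Q[G]^s$ in $V$. This contains a submodule $Y\cong W^{ns}$, which lies in $V^-$ and has dimension $sn^2$. Put $Y_Q=(\mathbb Qw_Q)^{ns}\subset Y$.

The coordinates of the given basis, other than that of $\pi$, are linear functionals on $V^-$. Finitely many of them, and at least $sn^2$, are nonzero on $Y$. By the claim, each of those is nonzero on $Y_Q$ for at least a third of the $Q$. So for some $Q$ at least $sn^2/3$ of them are nonzero on $Y_Q$, and there is a vector $v\in Y_Q$ on which none of these vanishes.

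This $v$ has exactly $2n$ conjugates. Write $v=[e^{i\theta}]$, and multiply $\theta$ by the number of roots of unity in the Galois closure of $K_\theta$. Then $e^{2i\theta}$ has the same stabilizer as $v$, so $\theta$ has degree $n$. Its primes are among the $s$ that we chose, and it needs at least $sn^2/3$ terms. ∎

## 5. Applications to the snub polyhedra

The Dehn invariant of a polyhedron is the sum over its edges of (length) $\otimes$ (dihedral angle), taken in $\mathbb R\otimes_{\mathbb Q}(\mathbb R/\mathbb Q\pi)$. Together with volume it decides equidecomposability [Deh, Syd]. The dihedral angles of the Platonic and the non-snub Archimedean solids all lie in $\mathcal A_1$ [CRS].

At a vertex of a snub solid, four triangles meet one $m$-gon, where $m=4$ for the snub cube and $m=5$ for the snub dodecahedron. Put $\lambda=4\cos^2(\pi/m)$. This is 2 or $\tau^2$ respectively, where $\tau=(1+\sqrt5)/2$. Take edges of length 1, let $r$ be the distance from the center to an edge, and put $\kappa=1/(4r^2)$.

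The five neighbors of a vertex lie on a circle of radius $(1+\kappa)^{-1/2}$, and form a pentagon with sides $1,1,1,1,\sqrt\lambda$. If a unit side subtends the angle $\phi$, then $4\sin^2(\phi/2)=1+\kappa$ and $\lambda=\sin^22\phi/\sin^2(\phi/2)$. Hence

$$(3-\kappa)(1-\kappa)^2=\lambda,\qquad\text{that is,}\qquad \kappa^3-5\kappa^2+7\kappa=3-\lambda. \tag{12}$$

Seen from the center of the solid, the inradius of a triangle and that of an $m$-gon subtend the angles

$$\alpha_m=\sin^{-1}\sqrt{\kappa/3},\qquad \beta_m=\sin^{-1}\sqrt{\kappa\lambda/(4-\lambda)}.$$

The dihedral angles are $\pi-2\alpha_m$ and $\pi-\alpha_m-\beta_m$. The snub cube has 32 triangles and 6 squares, and the snub dodecahedron has 80 triangles and 12 pentagons. So their Dehn invariants are

$$-24\otimes(4\alpha_4+\beta_4)\qquad\text{and}\qquad-60\otimes(4\alpha_5+\beta_5). \tag{13}$$

**Theorem 8.** The angles $\alpha_4,\beta_4,\alpha_5,\beta_5$ are linearly independent modulo $\mathcal A_2$. Consequently no finite collection of Platonic and Archimedean solids, of any sizes, can be dissected and reassembled into a cube if it includes a snub solid.

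*Proof.* Let $F_0=\mathbb Q(\lambda)$, $F=\mathbb Q(\kappa)$ and $g(x)=x^3-5x^2+7x$. The number $3-\lambda$ is 1 or $\tau^{-2}$, so $\kappa$ is a unit. Modulo 5, $g$ takes only the values $0,2,3$, whereas $3-\lambda\equiv\pm1$ at the prime of $F_0$ above 5. So (12) is irreducible over $F_0$. The critical values of $g$ are $49/27$ and 3, so (12) has just one real root.

From (12) we find

$$\tan^2\alpha_m=\frac{\kappa(1-\kappa)^2}\lambda,\qquad\tan^2\beta_m=\frac{\kappa\lambda}{(2-(1-\kappa)^2)^2}.$$

Hence both classes lie in $V_K\cap V^-$, where $K=F(\sqrt{-\lambda\kappa})$. Each of them generates a quotient of the rational representation $W$ of $\mathcal G$ induced from the quadratic character $\eta$ of $K/F$. We show that $W$ is irreducible.

Let $U$ be the 3-dimensional rational representation of $\mathrm{Gal}(\overline{\mathbb Q}/F_0)$ induced from $\eta$. If $U$ were reducible it would have a 1-dimensional summand extending $\eta$. Then $a\kappa$ would be a square in $F$ for some $a\in F_0^\times$. The norm of $\kappa$ to $F_0$ is the square $3-\lambda$, so $a$ would be a square, and so would $\kappa$. But $-1$ is a simple root of (12) modulo 7 when $m=4$, and modulo $(11,\tau-4)$ when $m=5$. So $F$ has a prime with residue field $\mathbb F_7$ or $\mathbb F_{11}$ at which $\kappa\equiv-1$ is not a square. Thus $U$ is irreducible.

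For $m=4$ we have $W=U$. For $m=5$, $W$ restricts to $U\oplus U'$, where $U'$ comes from the conjugate equation $g(x)=\tau^2$. That equation has three positive roots, so $c$ acts as $-1$ on $U'$, which it does not on $U$. So $U$ and $U'$ are non-isomorphic irreducibles interchanged by $\mathcal G$, and $W$ is irreducible.

The two pairs of angles therefore lie in the parts $V_\chi$ belonging to simple modules of dimensions 3 and 6. An angle of degree at most 2 generates a module of dimension at most 2, so it has no component in either part.

It remains to see that each pair is independent modulo $\mathbb Q\pi$. The prime 3 is a prime of $\alpha_m$ but not of $\beta_m$. And $\beta_m\notin\mathbb Q\pi$, because $\sin^2\beta_m$ has a non-real conjugate. The last statement of the theorem now follows from (13). ∎

## 6. Remaining questions

Theorems 2 and 3 show that the best possible bound for the number of terms per prime has order $n^2$. We have not determined the constant, which lies between $1/3$ and 1.

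Our construction uses Galois closures, class groups and units, and we claim no bound on its running time. Is there a basis of $\mathcal A$ in which the coordinates of an angle can be found in polynomial time, given the factorization of the integer $f(-1)$ of Theorem 2?
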